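# Automorphisms, isomorphisms and derivations of quantized coordinate rings of semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected semisimple group, $k$ any field, and $q\in k^*$ not a root of unity. We prove that every algebra automorphism of $\mathcal O_q(G)$ is a product of a torus automorphism, a diagram automorphism and transpositions of simple factors. We also solve the isomorphism problem for these algebras and compute their derivations. The key step recognises the highest weight matrix coefficients by the signs of their $q$-commutation exponents.

## 1. Introduction

Throughout, $k$ is an arbitrary field and $q,q'\in k^*$ are not roots of unity. All maps are $k$-linear, and they are not assumed to respect coproducts.

### Previous results

Launois and Lenagan conjectured that the automorphisms of quantum matrices $\mathcal O_q(M_n)$ are generated by a torus and the transposition. This was proved by Alev and Chamarie [AC] for $n=2$, by Launois and Lenagan [LL2] for $n=3$, and by Yakimov [Y1] for all $n$. Yakimov [Y2] also determined $\operatorname{Aut}U_q^+(\mathfrak g)$, proving the Andruskiewitsch–Dumas conjecture. Later work treats other quantum nilpotent algebras [GY], quantum Grassmannians [LL3] and multiparameter quantum matrices [Ji]. Gaddis [Ga] solved the isomorphism problem for quantum matrices.

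All these algebras are connected graded, and $\mathcal O_q(G)$ is not. The introduction of [Y2] names the algebras $\mathcal O_q(G)$ as a further family whose automorphism groups are of interest. As far as I know, the best results on them are as follows.

* The automorphism group is known for $G=SL_2$; see [HK]. I know of no determination for a simple group of rank at least two. The case of $SL_n$ does not follow from [Y1], since an automorphism need not a priori lift to $\mathcal O_q(M_n)$.
* The derivations are known for $G=SL_n$ in characteristic zero [LL1].
* At roots of unity, Wu and Yakimov [WY] recently determined, in most types, the automorphisms that fix the Frobenius centre pointwise.

### New results

Let $G$ be a connected complex semisimple group of rank $r$, with $\ell$ simple factors. Let $X$ be its character lattice and $Q\subseteq X$ its root lattice. The algebra $\mathcal O_q(G)$ is graded by
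$$L=\{(\mu,\nu)\in X\times X:\mu-\nu\in Q\},$$
so the torus $H=\operatorname{Hom}(L,k^*)\cong(k^*)^{2r}$ acts on it. So does the group $\Gamma$ of Dynkin diagram automorphisms that preserve $X$. Each simple factor also gives a transposition, defined in §3. Put $\Sigma=(\mathbb Z/2)^\ell\rtimes\Gamma$.

**Theorem A.** $\operatorname{Aut}\mathcal O_q(G)=H\rtimes\Sigma$.

For example, $\operatorname{Aut}\mathcal O_q(SL_n)=(k^*)^{2n-2}\rtimes(\mathbb Z/2)^2$ for $n\ge3$.

**Theorem B.** Let $G'$ be another connected semisimple group. Then $\mathcal O_q(G)\cong\mathcal O_{q'}(G')$ as algebras if and only if $G\cong G'$ and one of the following holds:

1. $q'=q^{\pm1}$;
2. $q'=-q^{\pm1}$, and $G$ is a direct product of groups $SO_{2n+1}$ with $n\geq1$.

**Theorem C.** Let $h\in\operatorname{Hom}(L,k)$ act on the $(\mu,\nu)$-component of $\mathcal O_q(G)$ by the scalar $h(\mu,\nu)$. Then
$$\operatorname{Der}\mathcal O_q(G)=\operatorname{Inn}\mathcal O_q(G)\oplus\operatorname{Hom}(L,k).$$
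In particular, $\dim HH^1(\mathcal O_q(G))=2r$.

In §6 we also find the automorphism groups of $\mathcal O_q(GL_n)$ and of the coordinate rings of quantum full flag varieties.

### Method

The key idea of [LL2] is to apply an automorphism to the $q$-commutation relations of distinguished quantum minors and compare extreme homogeneous components. That paper also uses an antipode-like map to obtain further constraints.

We apply both devices to the highest weight coefficients, which for $SL_n$ are the monomials in the leading principal minors. These elements are not normal. After inverting them, however, conjugation by them defines a grading, and its eigenvalues are *nonnegative* powers of $q$. A comparison of top components shows that no other elements have this property (Lemma 3). The rigidity theorem of [Y2] is not needed.

## 2. The quantum big cell

### Notation and standard facts

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $Q^+$ their $\mathbb N$-span, and $X^+\subset X$ the set of dominant weights. Normalise the invariant form so that short roots in each component have square length $2$. Put
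$$d_i=(\alpha_i,\alpha_i)/2,\qquad q_i=q^{d_i},\qquad \mu_i=\langle\mu,\alpha_i^\vee\rangle,\qquad X_i^+=\{\lambda\in X^+:\lambda_i>0\}.$$

We use the conventions of [Ja] for $U=U_q(\mathfrak g)$. The $K_i$ are grouplike, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
$$S(E_i)=-K_i^{-1}E_i,\qquad S(F_i)=-F_iK_i.$$
The letter $K$ denotes a Laurent monomial in the $K_i$. A weight $\mu$ defines a character of $U^0$ by $\mu(K_i)=q^{(\mu,\alpha_i)}$, and distinct weights give distinct characters.

We use three standard facts, valid over any field when $q$ is not a root of unity. See [Ja, Chapters 4–6 and 8, in particular 6.12, 6.26 and 8.30] and [BG, I.6–I.7].

**(F1)** Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. The algebras $U^\pm$ are presented by the quantum Serre relations and are iterated Ore extensions of $k$.

**(F2)** The Drinfeld pairing $U^{\le0}\times U^{\ge0}\to k$ defines an algebra map $U^-\to(U^{\ge0})^*$ and an algebra anti-homomorphism $U^+\to(U^{\le0})^*$. It satisfies $(f,eK)=(fK,e)=(f,e)$ for $f\in U^-$ and $e\in U^+$. On $U^-_{-\beta}\times U^+_\gamma$ it is nondegenerate if $\beta=\gamma$ and zero otherwise.

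**(F3)** Finite-dimensional weight modules with weights in $X$ are direct sums of the simple modules $V(\lambda)$, $\lambda\in X^+$. The annihilator in $U^-$ of the highest weight vector $v_\lambda$ is $\sum_iU^-F_i^{\lambda_i+1}$.

By definition, $R=\mathcal O_q(G)\subset U^*$ is spanned by the matrix coefficients $c_{\xi,v}(z)=\xi(zv)$ of these modules. It is a Hopf algebra with bijective antipode $S$, and $R\cong\bigoplus_{\lambda\in X^+}V(\lambda)^*\otimes V(\lambda)$.

### The algebra $A$

The material in the rest of this section is essentially standard; compare [Jo, Chapter 9]. We derive the precise form that we need.

Let $N^-=\bigoplus_\beta(U^-_{-\beta})^*$ and $N^+=\bigoplus_\gamma(U^+_\gamma)^*$, with components $N^-_\beta$ and $N^+_\gamma$. For $\eta\in N^-$, $\kappa\in X$ and $\theta\in N^+$, define an element of $U^*$ by
$$[\eta,\kappa,\theta](fKe)=\eta(f)\,\kappa(K)\,\theta(e)\qquad(f\in U^-,\ e\in U^+).$$
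These functionals span a space
$$A=\bigoplus_{\beta,\kappa,\gamma}A(\beta,\kappa,\gamma),\qquad A(\beta,\kappa,\gamma)=\operatorname{span}\,[N^-_\beta,\kappa,N^+_\gamma].$$
We call the elements of a single summand *trihomogeneous*. With $\epsilon$ the counit, put
$$t^\mu=[\epsilon,\mu,\epsilon],\qquad x_i=[\epsilon,0,E_i^*],\qquad y_i=[F_i^*,0,\epsilon].$$

**Lemma 1.** The space $A$ is a subalgebra of $U^*$ and a domain. It is graded by the triples $(\beta,\kappa,\gamma)$ and generated by the $t^\mu,x_i,y_i$. We have
$$t^\mu t^\nu=t^{\mu+\nu},\quad t^\mu x_i=q^{(\mu,\alpha_i)}x_it^\mu,\quad t^\mu y_i=q^{(\mu,\alpha_i)}y_it^\mu,\quad x_iy_j=y_jx_i.$$
If $i$ and $j$ are adjacent nodes, then $x_ix_j\ne x_jx_i$.

*Proof.* Regard $\theta\in N^+_\gamma$ as the functional $Ke\mapsto\theta(e)$ on $U^{\ge0}$, and $\eta\in N^-_\beta$ as the functional $fK\mapsto\eta(f)$ on $U^{\le0}$. Write $t^\mu$ also for its restrictions to these subalgebras. The coproduct formulas give
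$$(\theta t^\mu)(Ke)=\mu(K)\theta(e),\qquad t^\mu\theta=q^{(\mu,\gamma)}\theta t^\mu,$$
$$(t^\mu\eta)(fK)=\mu(K)\eta(f),\qquad t^\mu\eta=q^{(\mu,\beta)}\eta t^\mu.$$

By (F2), the pairing maps $U^-_{-\gamma}$ isomorphically onto $N^+_\gamma t^\gamma$, and $U^+_\beta$ isomorphically onto $N^-_\beta$. Hence $B^\pm=\bigoplus_\mu N^\pm t^\mu$ are skew Laurent extensions of $U^-$ and $(U^+)^{\rm op}$ respectively. By (F1), $B^-\otimes B^+$ is a domain.

It also follows that $N^+$ and $N^-$ are graded subalgebras, generated by the $E_i^*$ and the $F_i^*$ respectively. For adjacent $i,j$, the products $E_i^*E_j^*$ and $E_j^*E_i^*$ are linearly independent, because $F_iF_j$ and $F_jF_i$ are.

Multiplication $U^{\le0}\otimes U^{\ge0}\to U$ is a surjective coalgebra map. Its transpose $\jmath$ is therefore an injective algebra map, and
$$\jmath[\eta,\kappa,\theta]=t^\kappa\eta\otimes\theta t^\kappa\in B^-\otimes B^+.$$
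All the assertions follow. ∎

We use three coarser gradings. An element of $A(\beta,\kappa,\gamma)$ has

* *degree* $\beta+\gamma\in Q^+$;
* *height* $\operatorname{ht}(\beta+\gamma)\in\mathbb N$;
* *biweight* $(\kappa-\beta,\kappa-\gamma)\in L$.

Write $A_\beta$ for the component of degree $\beta$. Thus $A_0$ is the group algebra of $X$, and $A_{\alpha_i}=A_0x_i\oplus A_0y_i$. By Lemma 1,
$$A_\beta=\{u\in A:\ t^\mu u=q^{(\mu,\beta)}ut^\mu\text{ for all }\mu\in X\}.\tag{1}$$

Choose $\delta\in X^+$ and an integer $p>0$ with $(\delta,\alpha_i)=p$ for all $i$, and put $s=t^\delta$. Then
$$us=q^{-pn}su\qquad\text{if $u$ has height $n$}.\tag{2}$$

For $g\in A_0$ we have $x_ig=\vartheta_i(g)x_i$, where $\vartheta_i(t^\mu)=q^{-(\mu,\alpha_i)}t^\mu$. The joint eigenvectors of the $\vartheta_i$ are the scalar multiples of the $t^\mu$. In particular, an element of $A$ that commutes with $s$ and with every $sx_i$ is a scalar.

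### The position of $R$ in $A$

For $0\neq u\in A$, let $\bar u$ denote its *top component*, that is, its nonzero component of largest height. For $\lambda\in X^+$ put
$$N^-(\lambda)=\{\eta:\eta(U^-F_i^{\lambda_i+1})=0\ \forall i\},\qquad N^+(\lambda)=\{\theta:\theta(E_i^{\lambda_i+1}U^+)=0\ \forall i\},$$
and let
$$\bar R=\bigoplus_{\lambda\in X^+}\operatorname{span}\,[N^-(\lambda),\lambda,N^+(\lambda)].$$

**Lemma 2.**

1. $R$ is a subalgebra of $A$, graded by biweight. The top components of nonzero elements of $R$ are exactly the nonzero height-homogeneous elements of $\bar R$.
2. $R\cap A_0$ has basis $\{t^\lambda:\lambda\in X^+\}$, and $R\cap A_{\alpha_i}$ has basis $\{t^\lambda x_i,\,t^\lambda y_i:\lambda\in X_i^+\}$.
3. $A$ is the Ore localisation of $R$ at $\{t^\lambda:\lambda\in X^+\}$.

*Proof.* Take a basis $v_j$ of $V(\lambda)$ consisting of weight vectors, of weights $\kappa^{(j)}$, and let $\xi_j$ be the dual basis. Let $v$ have weight $\nu$, and let $\xi$ be supported on the $\mu$-weight space. Then
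$$c_{\xi,v}(fKe)=\sum_j\xi(fv_j)\,\kappa^{(j)}(K)\,\xi_j(ev).\tag{3}$$
The $j$-th term lies in $A(\kappa^{(j)}-\mu,\kappa^{(j)},\kappa^{(j)}-\nu)$, so it has biweight $(\mu,\nu)$.

The term belonging to the highest weight is $[\eta_\xi,\lambda,\theta_v]$, where $\eta_\xi(f)=\xi(fv_\lambda)$ and $\theta_v(e)=\xi_\lambda(ev)$. All other terms have smaller height.

By (F3), $\xi\mapsto\eta_\xi$ is a bijection from $V(\lambda)^*$ onto $N^-(\lambda)$. Likewise $v\mapsto\theta_v$ is a bijection from $V(\lambda)$ onto $N^+(\lambda)$. To see this, make $V(\lambda)^*$ a left module through the anti-automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i$, and apply (F3) again. So $R$ has a basis whose top components form a basis of $\bar R$. This proves part 1.

If $\xi=\xi_\lambda$ or $v=v_\lambda$, then (3) has only one nonzero term. Hence $[\epsilon,\lambda,N^+(\lambda)]$ and $[N^-(\lambda),\lambda,\epsilon]$ lie in $R$. Together with part 1, this proves part 2.

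By part 2 and Lemma 1, each $u\in A$ satisfies $t^\lambda u\in R$ for sufficiently dominant $\lambda$. This proves part 3. ∎

## 3. The standard isomorphisms

**Torus automorphisms.** The lattice $L$ is the direct sum of $\{(\mu,\mu):\mu\in X\}$ and $0\times Q$. An element of $H$ can therefore rescale the $t^\mu$ by any character of $X$, and independently rescale the $x_i$ by any nonzero scalars.

**Diagram automorphisms.** Each $\pi\in\Gamma$ permutes the generators of $U$ by a Hopf automorphism. It therefore acts on $R$ and $A$, by $t^\mu\mapsto t^{\pi\mu}$, $x_i\mapsto x_{\pi i}$ and $y_i\mapsto y_{\pi i}$.

**Transpositions.** The formulas
$$E_i\mapsto F_iK_i,\qquad F_i\mapsto K_i^{-1}E_i,\qquad K_i\mapsto K_i\tag{4}$$
define an involutive algebra anti-automorphism $\tau$ of $U$. Up to signs, it is the composite of $S$ and the Chevalley involution. A check on generators shows that $\tau$ is a coalgebra automorphism.

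For a connected component $C$ of the Dynkin diagram, write $U=U_C\otimes U_{C^c}$. Let $\tau_C$ be the algebra automorphism of $U^*$ dual to $\tau\otimes\mathrm{id}$. It preserves $R$, because the $\tau$-twisted dual of a simple $U_C$-module is simple with the same weights. Evaluating on $fKe$ shows that $\tau_C$ exchanges $x_i$ and $y_i$ for $i\in C$, and fixes all other generators of $A$.

The $\tau_C$ and $\Gamma$ thus generate a copy of $\Sigma$, which faithfully permutes the lines $kx_i$ and $ky_i$.

**Changes of parameter.** The identity on generators defines an anti-isomorphism $U_{q^{-1}}\to U_q$. Hence (4) defines a Hopf isomorphism $U_{q^{-1}}\to U_q$. It negates weights, so $\mathcal O_q(G)\cong\mathcal O_{q^{-1}}(G)$.

Suppose that $G$ is a product of groups $SO_{2n+1}$. Then $X=Q$, and all the integers $(\mu,\alpha_i)$ with $\mu\in X$ are even. The coefficients of the Serre relations depend only on $q^2$. Hence
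$$E_i\mapsto E_i,\qquad F_i\mapsto(-1)^{d_i}F_i,\qquad K_i\mapsto K_i$$
defines a Hopf isomorphism $U_{-q}\to U_q$ that matches the modules with weights in $X$. So $\mathcal O_q(G)\cong\mathcal O_{-q}(G)$.

This proves the "if" part of Theorem B.

## 4. Recognising highest weight coefficients

Let $R'=\mathcal O_{q'}(G')$, and use primes for the associated objects. Consider the condition
$$q^m(q')^n\ne1\qquad\text{for all }(m,n)\in\mathbb N^2\setminus\{(0,0)\}.\tag{$*$}$$
It holds when $q'=q$. In general, it holds for at least one of $q'$ and $(q')^{-1}$. Otherwise we would have $q^m(q')^n=1=q^a(q')^{-b}$ with $m,n,a,b>0$, and hence $q^{mb+an}=1$.

**Lemma 3.** Assume $(*)$, and let $\phi:R\to R'$ be an algebra isomorphism. For each $\lambda\in X^+$ there is $\lambda'\in X'^+$ such that $\phi(t^\lambda)\in k^*t^{\lambda'}$.

*Proof.* Write $\operatorname{ad}_c(b)(u)=bu-cub$ for $c\in k$. For fixed $b$, these operators commute with one another.

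By (1), $\operatorname{ad}_c(t^\lambda)$ kills $A_\beta$ when $c=q^{(\lambda,\beta)}$. Here $(\lambda,\beta)\ge0$, since $\lambda$ is dominant and $\beta\in Q^+$. Each element of $R$ has finitely many components, so it is killed by a finite product of such operators.

This property involves only the multiplication of $R$, so it passes to $b=\phi(t^\lambda)$. Thus for each $u\in R'$ there are integers $m_1,\dots,m_N\ge0$ with
$$\operatorname{ad}_{q^{m_1}}(b)\cdots\operatorname{ad}_{q^{m_N}}(b)(u)=0.\tag{5}$$

First take $u=s'$, and let $n$ be the height of the top component $\bar b\in A'$. By (2), the component of (5) of height $Nn$ is
$$\prod_{j=1}^N\bigl((q')^{-p'n}-q^{m_j}\bigr)\cdot s'\,\bar b^{\,N}=0.$$
Since $A'$ is a domain, one of the scalar factors vanishes. By $(*)$, this forces $n=0$. Hence $b\in A'_0$.

Next take $u=s'x_i'$, which lies in $R'$ by Lemma 2. Now (5) reads
$$\prod_j\bigl(b-q^{m_j}\vartheta'_i(b)\bigr)\cdot s'x_i'=0.$$
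So $b$ is an eigenvector of every $\vartheta_i'$, and therefore $b\in k^*t^{\lambda'}$ for some $\lambda'$. By Lemma 2, $\lambda'$ is dominant. ∎

## 5. Proof of Theorems A and B

Let $\phi:R\to R'$ be an algebra isomorphism. By §3, we may replace $q'$ by its inverse if necessary and assume $(*)$. No replacement is needed when $q'=q$.

**Step 1: $\phi$ extends to a graded isomorphism $A\to A'$.**

Apply Lemma 3 to $\phi$ and to $\phi^{-1}$. We obtain a monoid isomorphism $\sigma:X^+\to X'^+$ with $\phi(t^\lambda)\in k^*t^{\sigma\lambda}$. It extends to a lattice isomorphism $\sigma:X\to X'$. By Lemma 2, $\phi$ extends to an isomorphism $A\to A'$, and $\phi(t^\mu)\in k^*t^{\sigma\mu}$ for all $\mu\in X$.

By (1), the spaces $A_\beta$ are exactly the nonzero joint eigenspaces for conjugation by the $t^\mu$. Hence $\phi(A_\beta)=A'_{\pi\beta}$ for a bijection $\pi:Q^+\to Q'^+$. This bijection is additive because $A$ is a domain, so it matches the simple roots.

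Number the simple roots of $G'$ so that $\pi\alpha_i=\alpha_i'$. Comparing eigenvalues gives
$$q^{(\mu,\alpha_i)}=(q')^{(\sigma\mu,\alpha_i')}\qquad(\mu\in X).\tag{6}$$
In particular, $\mu_i=0$ if and only if $(\sigma\mu)_i=0$. Hence $\sigma(X_i^+)=X_i'^+$.

**Step 2: the antipode controls $x_iy_i$.**

Fix a regular dominant weight $\lambda\in X^+$. The element $S(t^\lambda)=t^\lambda\circ S$ has biweight $(-\lambda,-\lambda)$. Its trihomogeneous components therefore lie in the spaces $A(\beta,\beta-\lambda,\beta)$.

Its component of degree $0$ is $t^{-\lambda}$. Its component of degree $2\alpha_i$ is a multiple of $t^{\alpha_i-\lambda}x_iy_i$. This multiple is nonzero, because
$$S(t^\lambda)(F_iE_i)=t^\lambda(K_i^{-1}E_iF_iK_i)=\frac{q_i^{\lambda_i}-q_i^{-\lambda_i}}{q_i-q_i^{-1}}\neq0.$$

The map $(S')^{-1}\phi S$ is also an algebra isomorphism $R\to R'$. By Lemma 3, $\phi(S(t^\lambda))=c\,S'(t^{\lambda'})$ for some $c\in k^*$ and $\lambda'\in X'^+$. Comparing components of degree $0$ gives $\phi(t^{-\lambda})=c\,t^{-\lambda'}$. So $\lambda'=\sigma\lambda$, and
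$$\phi\bigl(t^\lambda S(t^\lambda)\bigr)=t^{\sigma\lambda}S'(t^{\sigma\lambda}).\tag{7}$$
Comparing components of degree $2\alpha_i'$ in (7) gives
$$\phi(t^{\alpha_i}x_iy_i)\in k^*\,t^{\alpha_i'}x_i'y_i'.\tag{8}$$

**Step 3: $\phi$ maps the lines $kx_i,ky_i$ to the lines $kx_i',ky_i'$, in some order.**

In a domain graded by a totally ordered abelian group, the factors of a nonzero homogeneous element are homogeneous. This follows by comparing highest and lowest components.

Apply this to the trigrading of $A'$. By (8), both $\phi(x_i)$ and $\phi(y_i)$ are trihomogeneous. Both have degree $\alpha_i'$, so (8) shows that one lies in $k^*t^\mu x_i'$ and the other in $k^*t^\nu y_i'$, for some $\mu,\nu\in X'$.

By Lemma 2, $t^\kappa x_i$ lies in $R$ exactly when $\kappa\in X_i^+$, and the same holds for $t^\kappa y_i$. Since $\phi(R)=R'$ and $\sigma(X_i^+)=X_i'^+$, we get
$$X_i'^++\mu=X_i'^+=X_i'^++\nu.$$
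Thus $\delta'+n\mu$ is dominant for every $n\in\mathbb Z$, which forces $\mu=0$. Likewise $\nu=0$, and the claim follows.

Now (8) also gives $\sigma\alpha_i=\alpha_i'$.

**Step 4: proof of Theorem B.**

Putting $\mu=\alpha_i$ in (6) gives $q_i^2=(q_i')^2$. Squaring (6) then gives $\mu_i=(\sigma\mu)_i$ for all $\mu$. So $\sigma$ matches both the simple roots and the simple coroots. It is therefore an isomorphism of based root data. Hence $G\cong G'$ and $d_i=d_i'$. Taking $i$ with $d_i=1$ gives $q'=\pm q$.

Suppose that $q'=-q\ne q$. By (6), $\mu_i$ is even whenever $\mu\in X$ and $d_i=1$. Taking $\mu$ to be a simple root shows that every component has type $B_n$, where $B_1=A_1$. Indeed, in every other type some short simple root $\alpha_i$ has an odd Cartan integer $\langle\alpha_j,\alpha_i^\vee\rangle$.

In type $B_n$, the weights with even coordinate at the short simple root are exactly the elements of the root lattice. So $X=Q$, and $G$ is a product of groups $SO_{2n+1}$. Allowing for the initial inversion of $q'$, this proves Theorem B.

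**Step 5: proof of Theorem A.**

Now let $R'=R$. Step 4 shows that $\sigma\in\Gamma$. After composing with a diagram automorphism, we may assume that $\sigma=\mathrm{id}$. By Step 3, for each $i$ the map $\phi$ either preserves or exchanges the lines $kx_i$ and $ky_i$.

Adjacent nodes behave in the same way. Otherwise $\phi(x_i)$ and $\phi(x_j)$ would commute for some adjacent $i,j$, contrary to Lemma 1. After composing with suitable $\tau_C$, we may therefore assume that $\phi$ preserves all these lines.

After composing with an element of $H$, we may further assume that $\phi$ fixes all $t^\mu$ and all $x_i$. By (7), $\phi$ fixes $t^\lambda S(t^\lambda)$, and hence its component of degree $2\alpha_i$. That component is a nonzero multiple of $t^{\alpha_i}x_iy_i$. Hence $\phi(y_i)=y_i$, and $\phi=\mathrm{id}$.

So $H$ and $\Sigma$ generate $\operatorname{Aut}R$. The argument also shows that $H$ is the kernel of the permutation action on the lines $kt^\mu$, $kx_i$, $ky_i$. Since $\Sigma$ acts faithfully on these lines, $\operatorname{Aut}R=H\rtimes\Sigma$. ∎

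**Remark.** The hypothesis on $q$ cannot be dropped. Let $a,b,c,d$ be the usual generators of $\mathcal O_q(SL_2)$, with $ad-qbc=1$, and suppose that $q^n=1$. Fixing $c,d$ and sending $b\mapsto b+cd^n$ defines an automorphism of the localisation at $d$. It sends $a$ to $a+qc^2d^{n-1}$, and its inverse has the same form with opposite signs. It therefore restricts to an automorphism of $\mathcal O_q(SL_2)$ outside $H\rtimes\Sigma$. Gaddis and Lamkin [GL] found related automorphisms of quantum matrices.

## 6. Quantum $GL_n$ and quantum flag varieties

**Corollary D.** Let $n\ge2$, and let $\Sigma$ be the group attached to $SL_n$. Then
$$\operatorname{Aut}\mathcal O_q(GL_n)\cong\bigl((k^*\times\mathbb Z)^{2n-2}\rtimes\Sigma\bigr)\rtimes(k^*\rtimes\mathbb Z/2).$$

*Proof.* Levasseur and Stafford [LS] proved that $\mathcal O_q(GL_n)\cong R\otimes Z$, where $R=\mathcal O_q(SL_n)$ and $Z=k[z^{\pm1}]$. By §2, the centre of $R$ is $k$, so the centre of $R\otimes Z$ is $Z$. Hence
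$$\operatorname{Aut}(R\otimes Z)=\operatorname{Aut}_Z(R\otimes Z)\rtimes\operatorname{Aut}Z,\qquad \operatorname{Aut}Z=k^*\rtimes\mathbb Z/2.$$

By Theorem A over the field $k(z)$, a $Z$-linear automorphism is the product of an element of $\Sigma$ and some $h\in\operatorname{Hom}(L,k(z)^*)$. The biweights of $R$ generate $L$. So $h$ restricts to an automorphism of $R\otimes Z$ exactly when it takes values in $Z^\times\cong k^*\times\mathbb Z$. ∎

Let $R^+\subset R$ be the span of the coefficients $c_{\xi_\lambda,v}$, for $\lambda\in X^+$ and $v\in V(\lambda)$. This is the multihomogeneous coordinate ring of the quantum full flag variety.

**Corollary E.** $\operatorname{Aut}R^+=H\rtimes\Gamma$.

*Proof.* By (3), $R^+=\bigoplus_\lambda[\epsilon,\lambda,N^+(\lambda)]$. Its localisation at the $t^\lambda$ is the subalgebra $A^+\subset A$ generated by the $t^\mu$ and the $x_i$. The elements $s$ and $sx_i$ lie in $R^+$, so the proofs of Lemma 3 and Step 1 apply unchanged. An automorphism $\phi$ thus extends to $A^+$ and gives maps $\sigma,\pi$ with
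$$(\mu,\alpha_i)=(\sigma\mu,\alpha_{\pi i}).$$

Now $A^+_{\alpha_i}=A_0x_i$ is free of rank one over $A_0$. So $\phi(x_i)$ is a unit of $A_0$ times $x_{\pi i}$. The translation argument of Step 3 gives $\phi(x_i)\in k^*x_{\pi i}$.

Hence $\pi$ preserves the dimensions of the spaces $N^+_\gamma$. For $i\ne j$ and large $n$,
$$\dim N^+_{n\alpha_i+\alpha_j}=1-\langle\alpha_j,\alpha_i^\vee\rangle.$$
So $\pi$ is a diagram automorphism. The first displayed identity then gives $\sigma=\pi$ on $X$, so $\pi\in\Gamma$. Finally, $\pi^{-1}\phi$ rescales the $t^\mu$ and the $x_i$, and hence lies in $H$. The product is semidirect as in Step 5. ∎

## 7. Proof of Theorem C

**Lemma 4.** Let $u\in A$ be trihomogeneous. If $su^m\in\bar R$ for all $m\ge1$, then $u\in\bar R$.

*Proof.* For $0\ne u\in A(\beta,\kappa,\gamma)$, put
$$\varepsilon_i^+(u)=\max\{n:u(U^-E_i^nU^+)\ne0\},\qquad \varepsilon_i^-(u)=\max\{n:u(U^-F_i^nU^+)\ne0\}.$$
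Then $u\in\bar R$ if and only if $\varepsilon_i^\pm(u)\le\kappa_i$ for all $i$.

We claim that these functions are additive on products. Let $\partial$ act on the second factor of $B^-\otimes B^+$ by $(\partial\theta)(z)=\theta(E_iz)$. Then $\varepsilon_i^+(u)$ is the largest $n$ with $\partial^n\jmath(u)\neq0$.

Since $q$ is not a root of unity, $\Delta(E_i^n)$ is a combination of the terms $E_i^aK_i^{n-a}\otimes E_i^{n-a}$ with all coefficients nonzero. Suppose that $u,v$ are trihomogeneous, with $\varepsilon_i^+(u)=a$ and $\varepsilon_i^+(v)=b$. Then $\partial^{a+b}\jmath(uv)$ is a nonzero multiple of $\partial^a\jmath(u)\cdot\partial^b\jmath(v)$, and higher powers of $\partial$ kill $\jmath(uv)$. Since $B^-\otimes B^+$ is a domain, $\varepsilon_i^+(uv)=a+b$. For $\varepsilon_i^-$, use $(\partial\eta)(z)=\eta(zF_i)$ on the first factor.

The hypothesis now says that $m\,\varepsilon_i^\pm(u)\le\delta_i+m\kappa_i$ for all $m$. Hence $\varepsilon_i^\pm(u)\le\kappa_i$. ∎

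Let $D$ be a derivation of $R$. It extends uniquely to the localisation $A$. Call a derivation of $A$ *normalised* if it preserves every $A_\beta$ and every line $kt^\mu$. Write $\operatorname{ad}u=[u,\,\cdot\,]$.

**Step 1: $D=\operatorname{ad}u+D_0$, where $D_0$ is normalised and $u\in A$ has no component of height $0$.**

By (2), we can choose such a $u$ so that $D_0=D-\operatorname{ad}u$ satisfies $D_0(s)\in A_0$.

Suppose that $D_0(t^\mu)=gt^\mu$ with $g\in A_0$. For $w\in A_\beta$, applying $D_0$ to the relation in (1) gives
$$t^\mu D_0(w)-q^{(\mu,\beta)}D_0(w)t^\mu=q^{(\mu,\beta)}[w,g]\,t^\mu.$$
The right side has degree $\beta$, while the left side has no component of degree $\beta$. So both sides vanish. In particular $g$ is central, and hence a scalar.

Taking $\mu=\delta$ shows that $D_0$ preserves height. Then $D_0(A_0)\subseteq A_0$, so the computation applies to every $\mu$. By (1), $D_0$ is normalised.

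**Step 2: modulo inner derivations of $R$, we may take $u=0$.**

Suppose that $u\ne0$, and let $n>0$ be the height of $\bar u$. For $0\neq w\in R$, the commutator $[\bar u,\bar w]$ is either zero or the top component of $D(w)\in R$. By Lemma 2, $\operatorname{ad}\bar u$ preserves $\bar R$.

Since $\bar R$ is trigraded, $\operatorname{ad}v$ preserves $\bar R$ for each trihomogeneous component $v$ of $\bar u$. Hence
$$(\operatorname{ad}v)^m(s)=(q^{-pn}-1)^m\,sv^m\in\bar R\qquad(m\ge1).$$
Lemma 4 gives $v\in\bar R$, and so $\bar u\in\bar R$.

Choose $w\in R$ with $\bar w=\bar u$, and let $w_0$ be its component of height $0$. Then
$$D-\operatorname{ad}w=\operatorname{ad}(u-w+w_0)+(D_0-\operatorname{ad}w_0).$$
The last summand is normalised, and $u-w+w_0$ has only components of heights $1,\dots,n-1$. Induction on $n$ completes this step.

**Step 3: reduction to constant coefficients.**

Since $A$ is finitely generated, each derivation of $R$ is a finite sum of derivations that are homogeneous for the biweight. The components of an inner derivation are inner, and those of a normalised derivation are normalised. So $HH^1(R)$ is $L$-graded, and each homogeneous class has a normalised homogeneous representative.

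Let $D$ be such a representative of a nonzero class, of biweight $(\mu,\nu)$. The elements $D(x_i)$ and $D(y_i)$ are combinations of terms $t^\kappa x_i$ and $t^\kappa y_i$. Comparing biweights shows that $2\kappa=\mu+\nu$ for each term that occurs.

Since $D$ preserves $R\cap A_{\alpha_i}$, Lemma 2 gives $X_i^++\kappa\subseteq X_i^+$ for such a term, so $\kappa$ is dominant. If no term occurs for any $i$, then $D$ is nonzero on some line $kt^\lambda$, and $(\mu,\nu)=(0,0)$. In either case $\mu+\nu$ is dominant.

The derivation $SDS^{-1}$ represents a nonzero class of biweight $(-\nu,-\mu)$. So $-\mu-\nu$ is dominant as well. Hence $\mu+\nu=0$, and $D$ preserves each plane $kx_i\oplus ky_i$.

**Step 4: the remaining derivations.**

If $D$ has biweight $(0,0)$, we can subtract an element of $\operatorname{Hom}(L,k)$ to reach the following form:

(a) $D$ kills $A_0$ and all the $x_j$, and $D(y_j)=a_jy_j$.

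Otherwise $D$ has biweight $\pm(\alpha_i,-\alpha_i)$ for some $i$. After conjugating by a transposition if necessary, it has the following form:

(b) $D(x_i)=ay_i$, and $D$ kills all other generators of $A$.

We show that $D=0$ in both cases. Fix $i$ and $\lambda\in X_i^+$, and put $m=\lambda_i$. Let $z\in R$ be the diagonal matrix coefficient of the extremal vector $F_i^mv_\lambda$. By (3) and the representation theory of $U_{q_i}(\mathfrak{sl}_2)$,
$$z=\sum_{n=0}^mc_n\,t^{\lambda-(m-n)\alpha_i}x_i^ny_i^n,\qquad\text{with all }c_n\neq0.$$
The exponent of $t$ in the $n$-th term has $i$-th coordinate $2n-m$. Moreover, $t^\kappa x_i^jy_i^l\in\bar R$ requires $j,l\le\kappa_i$.

In case (a), suppose that $a_i\ne0$. The top component of $D(z)-ma_iz\in R$ is then a nonzero multiple of the term with $n=m-1$. Lemma 2 requires $m-1\le m-2$, which is false.

In case (b), suppose that $a\ne0$. Then
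$$D(z)=a\sum_{n=1}^m n\,c_n\,t^{\lambda-(m-n)\alpha_i}x_i^{n-1}y_i^{n+1}.$$
This is nonzero in every characteristic, because of the term $n=1$. Its top component can lie in $\bar R$ only if $n+1\le2n-m$ for some $n\le m$, which is impossible.

So every derivation of $R$ lies in $\operatorname{Inn}R+\operatorname{Hom}(L,k)$.

It remains to see that the sum is direct. Suppose that $w\in R$ and $\operatorname{ad}w\in\operatorname{Hom}(L,k)$. Then $[w,s]\in ks$, so $w\in A_0$ by (2). Also
$$[w,x_i]=(w-\vartheta_i(w))x_i\in kx_i.$$
Since $w-\vartheta_i(w)$ has zero constant term, it vanishes for every $i$. Hence $w\in k$ and $\operatorname{ad}w=0$. ∎
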